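\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Uniqueness thresholds for ZK and KdV]{Sharp uniqueness thresholds for equations of Zakharov--Kuznetsov type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53, 35B60}
\keywords{Dispersive equations; unique continuation; Carleman estimates}

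\begin{document}

\begin{abstract}
We prove that two solutions of the Zakharov--Kuznetsov equation in $\R^d$ coincide if their difference belongs to $L^2(e^{a_0x_+^{3/2}})$ at time $0$ and to $L^2(e^{a_1x_+^{3/2}})$ at a time $T$ larger than an explicit threshold $T_d(a_0,a_1)$. No weighted hypothesis is made on the solutions.

The condition $T>T_d(a_0,a_1)$ is necessary and sufficient for the underlying linear equation with variable coefficients, in every dimension, and for the KdV equation itself. For the nonlinear equation with $d\ge2$ it is optimal in the limit $a_0\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

We study how fast the difference of two solutions of the Zakharov--Kuznetsov (ZK) equation
\begin{equation}\label{ZK}
Lu+u\,\partial_xu=0,\qquad L:=\partial_t+\partial_x\Delta,\qquad (x,y)\in\R\times\R^{d-1},\quad t\in[0,T],
\end{equation}
can decay at two different times. For $d=1$ this is the Korteweg--de Vries (KdV) equation. For $d=2,3$ it is the model for ion-acoustic waves in a magnetized plasma proposed in~\cite{ZK} and justified in~\cite{LLS}.

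The Cauchy problem is locally well posed in $L^2(\R)$~\cite{Bo}, in $H^s(\R^2)$ for $s>-\frac14$~\cite{Ki}, and in $H^s(\R^d)$ for $s>\frac{d-4}2$ when $d\ge3$~\cite{HK}. We call a solution $u\in C([0,T];H^s)$ \emph{strong} if, whenever data in $H^\infty$ converge to $u(0)$ in $H^s$, the corresponding smooth solutions eventually exist on $[0,T]$ and converge to $u$ in $C([0,T];H^s)$. The solutions constructed in these works are strong, by continuous dependence and persistence of regularity.

Our starting point is the following theorem of Cossetti, Fanelli and Linares. It improved a result of Bustamante, Isaza and Mej\'ia~\cite{BIM}, where decay was required in all directions.

\begin{theorem}[\cite{CFL}]\label{thm:CFL}
Let $d=2$ and $\eps>0$, and let
\[
u_1,u_2\in C\big([0,1];H^4\cap L^2((1+\abs x)^{2(\frac43+\eps)}dxdy)\big)\cap C^1([0,1];L^2)
\]
solve~\eqref{ZK}. There is a universal $a_*$ such that $u_1\equiv u_2$ whenever $u_1-u_2\in L^2(e^{a\abs x^{3/2}}dxdy)$ at $t=0$ and $t=1$ for some $a>a_*$.
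\end{theorem}

\begin{remark}
The exponent $3/2$ is optimal, but $a_*$ is not determined in~\cite{CFL}. Cossetti~\cite{Co} gave a second proof and pointed out that the three-dimensional analogue was missing. The best result we know for $d=3$~\cite{BJM} again requires decay in all directions. For KdV, Escauriaza, Kenig, Ponce and Vega~\cite{EKPV1} need decay only as $x\to+\infty$, but they too use a weighted hypothesis on the solutions and do not identify the constant. In contrast, they found the exact constant for Schr\"odinger equations with potential~\cite{EKPV2}. It is the same as for the free equation.
\end{remark}

Our aim is to find the corresponding constant for~\eqref{ZK}. Put $\nu=1$ if $d=1$ and $\nu=0$ if $d\ge2$. For $\tau>0$ define
\[
f(\tau)=\begin{cases}\tau^{-3/2}(1+3\tau)^2,&d=1,\\ \tau^{-3/2}e^{3\tau/2},&d\ge2,\end{cases}
\qquad g(\tau)=\frac{f(\tau)}{1+3\nu\tau},
\]
and set
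\begin{equation}\label{Td}
T_d(a_0,a_1):=\frac89\,\sup_{0<\tau_0\le1\le\tau_1}\frac{\int_{\tau_0}^{\tau_1}g(\tau)\,d\tau}{\max\{a_0^2f(\tau_0),\,a_1^2f(\tau_1)\}},\qquad a_0,a_1>0.
\end{equation}
This number is finite (Lemma~\ref{lem:T}) and is the same for all $d\ge2$. With $x_+=\max\{x,0\}$, our decay assumption is
\begin{equation}\label{decay}
v(0)\in L^2(e^{a_0x_+^{3/2}}dxdy),\qquad v(T)\in L^2(e^{a_1x_+^{3/2}}dxdy).
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $u_1,u_2\in C([0,T];H^s(\R^d))$ be real solutions of~\eqref{ZK}. Assume either that $s>\frac d2+1$, or that $s\ge\frac{d-1}2$ and both solutions are strong. If $v=u_1-u_2$ satisfies~\eqref{decay} and $T>T_d(a_0,a_1)$, then $u_1\equiv u_2$.
\end{theorem}

Thus decay is needed on one side only, the dimension is arbitrary, and finite energy solutions are covered for $d\le3$. For $T=1$ and $a_0=a_1=a$ the condition reads $a>a_*$, where
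\begin{equation}\label{astar}
a_*=\tfrac{2}{\sqrt{27}}\,(9+6\sqrt3)^{1/4}\approx0.808\quad(d=1),\qquad a_*\approx1.076\quad(d\ge2).
\end{equation}
The first value is computed in Remark~\ref{rk:closed}. The second is a numerical evaluation of~\eqref{Td} and is not used in the proofs.

The theorem also gives exact decay rates for the nonlinear equation.

\begin{corollary}\label{cor}
Let $u_1\not\equiv u_2$ have the regularity required in Theorem~\ref{thm:main}. Let $\mathfrak a(t)$ be the supremum of those $a\ge0$ for which $u_1(t)-u_2(t)\in L^2(e^{ax_+^{3/2}}dxdy)$.
\begin{enumerate}
\item[(i)] If $\mathfrak a(0)=\infty$, for instance if the data agree for large $x$, then $\mathfrak a(t)=4/\sqrt{27t}$ for $0<t\le T$.
\item[(ii)] If $\mathfrak a(0)>0$ and the hypotheses hold for every $T$, then $\sqrt t\,\mathfrak a(t)\to4/\sqrt{27}$ as $t\to\infty$.
\end{enumerate}
\end{corollary}

The difference $v=u_1-u_2$ solves $Lv=\partial_x(\sigma v)$ with $\sigma=-\frac12(u_1+u_2)$. Theorem~\ref{thm:main} will therefore follow from a linear result.

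\begin{theorem}\label{thm:linear}
Let $b,b_0$ be bounded and measurable, and let $\sigma\in C([0,T];L^{2d}(\R^d))$. Let $v\in C([0,T];L^2(\R^d))$, with $e^{\lambda_0x}v\in L^2(0,T;H^1)$ for some $\lambda_0>0$, be a distributional solution of
\begin{equation}\label{lin}
Lv=b\cdot\nabla v+b_0v+\partial_x(\sigma v).
\end{equation}
If~\eqref{decay} holds and $T>T_d(a_0,a_1)$, then $v\equiv0$.
\end{theorem}

The next theorem shows that the threshold is exact and that uniqueness fails at the critical time.

\begin{theorem}\label{thm:opt}
Let $0<T\le T_d(a_0,a_1)$.
\begin{enumerate}
\item[(i)] If $d\ge2$, there is a smooth real $v\not\equiv0$ satisfying~\eqref{decay} and all the other hypotheses of Theorem~\ref{thm:linear} except the one on $T$, with $b,b_0$ real and $\sigma=0$. If $a_0=a_1$, it satisfies~\eqref{decay} with $\abs x$ in place of $x_+$.
\item[(ii)] If $d=1$, the KdV equation has a real Schwartz solution $v\not\equiv0$ satisfying~\eqref{decay}.
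\end{enumerate}
\end{theorem}

\begin{remark}
The Fourier transform in $y$ and a translation in $x$ reduce the free equation $Lv=0$ to the case $d=1$. For that equation $T>T_1(a_0,a_1)$ therefore suffices in every dimension. By~\eqref{astar} and Theorem~\ref{thm:opt}(i), lower order terms change the optimal constant when $d\ge2$. In our example they do so by moving the solution to transverse frequencies of size $\sqrt x$.
\end{remark}

\begin{remark}
One question remains open. The coefficients in Theorem~\ref{thm:opt}(i) are not produced by solutions of~\eqref{ZK}, so for $d\ge2$ and finite $a_0$ we do not know whether $T_d$ is also the threshold of the nonlinear equation. Corollary~\ref{cor}(i), applied to small data in $C_0^\infty$, places that threshold between $16/(27a_1^2)$ and $T_d(a_0,a_1)$. These bounds coincide in the limit $a_0\to\infty$.
\end{remark}

Instead of comparing two global bounds as in~\cite{EKPV1,CFL}, we show that the decay rate of $v(t)$ obeys a second order differential inequality, which we integrate exactly. Describing the optimal rate by an ordinary differential equation is an idea of~\cite{EKPV2}. We use Kato's exponential weights~\cite{Ka}, Carleman estimates under the pseudoconvexity condition of H\"ormander and Isakov~\cite{Ho,Is}, and test functions as in the theory of viscosity solutions~\cite{CIL}. Forward persistence of the decay $e^{-ax_+^{3/2}}$ was proved, with other constants, in~\cite{ILP,CFL}. The example for $d\ge2$ passes from one Fourier mode to the next, as in Meshkov's construction~\cite{Me}. Inverse scattering and complex analysis were applied to two-time uniqueness for KdV in~\cite{Zh,AR}.

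Section~\ref{sec:lin} contains the proof of Theorem~\ref{thm:linear}. Theorem~\ref{thm:main} and Corollary~\ref{cor} are deduced in Section~\ref{sec:main}, and Theorem~\ref{thm:opt} is proved in Section~\ref{sec:opt}. The weighted energy estimate is proved in the Appendix.

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:lin}

In this section $v$ satisfies the hypotheses of Theorem~\ref{thm:linear}, apart from the one on $T$. We write $\norm\cdot$ for the norm of $L^2(\R^d)$ and put $c_j=16/(27a_j^2)$. Since $\sup_x(\lambda x-\frac{a_j}2x_+^{3/2})=c_j\lambda^3$, assumption~\eqref{decay} gives
\begin{equation}\label{ends}
\norm{e^{\lambda x}v(0)}\le Ce^{c_0\lambda^3},\qquad \norm{e^{\lambda x}v(T)}\le Ce^{c_1\lambda^3}\qquad(\lambda>0).
\end{equation}
The H\"older and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{GN}
\norm{\sigma(t)w}\le C\norm{\sigma(t)}_{L^{2d}}\norm w^{1/2}\norm{\nabla w}^{1/2}.
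\end{equation}
We may split $\sigma$ into a bounded part and a part which is arbitrarily small in $L^\infty_tL^{2d}$. Hence, uniformly in $t$ and $w$,
\begin{equation}\label{mult}
\norm{\sigma(t)w}\le o(\lambda^{1/2})\big(\norm w+\lambda^{-1}\norm{\nabla w}\big)\qquad\text{as }\lambda\to\infty.
\end{equation}

\subsection{Upper bound}
The following lemma is proved in the Appendix. It uses only the first bound in~\eqref{ends}.

\begin{lemma}\label{lem:energy}
There are $C$ and $\lambda_1$, depending only on $\lambda_0$, $d$ and the norms of the coefficients, such that for $\lambda\ge\lambda_1$ and $0\le t_1\le t_2\le T$
\begin{equation}\label{energy}
\norm{e^{\lambda x}v(t_2)}^2+\int_{t_1}^{t_2}\norm{\nabla(e^{\lambda x}v)}^2dt\le e^{(2\lambda^3+C\lambda^{3/2})(t_2-t_1)}\norm{e^{\lambda x}v(t_1)}^2<\infty .
\end{equation}
\end{lemma}

We extend $v$ to $t>T$ by the free flow, and the coefficients by zero. The free flow multiplies the Fourier transform of $e^{\lambda x}v(T)$ by a factor of modulus $e^{(t-T)\lambda(\lambda^2-3\xi^2-\abs\eta^2)}$. So~\eqref{lin}, \eqref{mult} and~\eqref{energy} hold for all positive times, and $T$ becomes an interior point. Define
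\[
\kappa(t):=\max\Big\{0,\ \limsup_{\lambda\to\infty}\lambda^{-3}\log\norm{e^{\lambda x}v(t)}\Big\}.
\]
By~\eqref{ends} and~\eqref{energy},
\begin{equation}\label{kappa}
\kappa(0)\le c_0,\qquad\kappa(T)\le c_1,\qquad \kappa(t)-t\ \text{ is nonincreasing}.
\end{equation}
For $t>0$ let $c(t):=\kappa(t-)$. This function is nonnegative and upper semicontinuous, and $c(t)-t$ is nonincreasing. Applying~\eqref{energy} from a time slightly smaller than $t_0$, we obtain the upper bound.

\begin{lemma}\label{lem:upper}
Given $t_0,\theta,\eps>0$, there is $\rho>0$ such that for all large $\lambda$
\[
\int_{t_0-\rho}^{t_0+\rho}\norm{e^{\theta\lambda x}v(t)}_{H^1}^2\,dt\le e^{2(c(t_0)\theta^3+\eps)\lambda^3}.
\]
\end{lemma}

\subsection{Lower bound}
The lower bound takes the form of a differential inequality for $c$. Put
\[
\cH(q):=\tfrac23(1-q)(1+3\nu-q),\qquad q\le1.
\]

\begin{theorem}\label{thm:lower}
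Let $t_0>0$.
\begin{enumerate}
\item[(i)] If $\gamma$ is smooth, $\gamma\ge c$ near $t_0$ and $\gamma(t_0)=c(t_0)>0$, then $\gamma'\le1$ and $\gamma\gamma''\ge\cH(\gamma')$ at $t_0$.
\item[(ii)] If $c=0$ near $t_0$, then $v(t)=0$ for $t$ near $t_0$.
\end{enumerate}
\end{theorem}

We first prove a Carleman estimate for $L$. For a smooth real function $\Phi(x,t)$ and $(\xi,\eta)\in\R\times\R^{d-1}$ set
\begin{gather*}
p=\Phi_x(3\xi^2+\abs\eta^2-\Phi_x^2)-\Phi_t,\qquad R=3\xi^2+\abs\eta^2-3\Phi_x^2,\\
\cB=\Phi_{tt}-2R\,\Phi_{xt}+(R^2+36\,\Phi_x^2\xi^2)\,\Phi_{xx}.
\end{gather*}
We say that $\Phi$ is \emph{pseudoconvex} at $Q_0=(x_0,t_0)$ if, at that point, $\Phi_x>0$ and $\cB>0$ whenever $p=0$. For $h>0$ write
\[
P:=e^{\Phi/h}(h\partial_t+h^3\partial_x\Delta)e^{-\Phi/h}=h\partial_t-\Phi_t+(h\partial_x-\Phi_x)^3+(h\partial_x-\Phi_x)h^2\Delta_y .
\]
Let $E=(1-h^2\Delta)^{1/2}$ and $\norm w_k=\norm{E^kw}_{L^2(\R^{d+1})}$.

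\begin{lemma}\label{lem:Carleman}
If $\Phi$ is pseudoconvex at $Q_0$, there are a neighborhood $U$ of $Q_0$ and a constant $C$ such that
\begin{equation}\label{Carleman}
h^{1/2}\norm w_1\le C\norm{Pw}_{-1}
\end{equation}
for all small $h$ and all $w\in L^2_tH^1$ supported in $\{(x,t)\in U\}$ with $Pw\in L^2_tH^{-1}$.
\end{lemma}

\begin{proof}
We may assume $\Phi\in C_0^\infty(\R^2)$. Write $P=S+A$ with $S$ symmetric and $A$ skew-symmetric. Then $S$ is a second order operator in $h\nabla$ with semiclassical principal symbol $p$. The operator $A-h\partial_t$ has principal symbol $ia$, where $a=3\Phi_x^2\xi-\xi^3-\xi\abs\eta^2$. We have
\[
p_t=R\Phi_{xt}-\Phi_{tt},\quad p_x=R\Phi_{xx}-\Phi_{xt},\quad p_\xi=6\Phi_x\xi,\quad a_x=6\Phi_x\Phi_{xx}\xi,\quad a_\xi=-R .
\]
So $h^{-1}[S,A]$ is a spatial differential operator of order at most four, with principal symbol $-p_t+p_\xi a_x-p_xa_\xi=\cB$.

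At $Q_0$ the polynomial $p$ is elliptic and $\cB>0$ on its zero set. Hence $Mp^2+\cB\ge\delta(1+\xi^2+\abs\eta^2)^2$ there, for some $M,\delta>0$. Let $w\in H^1_tH^\infty$ be supported over a small neighborhood $U'$ of $Q_0$. Freezing coefficients at $Q_0$ and $h=0$ changes the quadratic form of $MS^2+h^{-1}[S,A]$ by $O(\operatorname{diam}U'+h)\norm w_2^2$. Therefore, for small $h$,
\begin{equation}\label{Carl2}
\norm{Pw}_0^2\ge\norm{Sw}_0^2+\langle[S,A]w,w\rangle\ge h\big\langle(MS^2+h^{-1}[S,A])w,w\big\rangle\ge\tfrac\delta2h\norm w_2^2 .
\end{equation}

Now take $w\in H^1_tH^\infty$ supported over a smaller neighborhood $U$. Apply~\eqref{Carl2} to $\tilde w=\chi E^{-1}w$, where the cutoff $\chi(x)$ equals $1$ over $U$. The operator $P':=P-h\partial_t-h^3\partial_x\Delta$ has order two. The commutator estimates of the semiclassical calculus~\cite{Zw} therefore give
\[
\norm{P\tilde w}_0\le C\norm{Pw}_{-1}+Ch\norm w_1,\qquad \norm{\tilde w}_2\ge(1-Ch)\norm w_1 .
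\]
This proves~\eqref{Carleman} for such $w$. The general case follows by mollifying in space, because mollifiers commute with $P-P'$ and $P'$ is bounded from $H^1$ to $H^{-1}$.
\end{proof}

Next we include the lower order terms and combine the estimate with the upper bound. Define
\[
W(x,t):=\sup_{\theta>0}\big(\theta x-c(t)\theta^3\big)\in[0,\infty],\qquad x\in\R,\ t>0.
\]

\begin{lemma}\label{lem:gain}
Let $\Phi$ be pseudoconvex at $Q_0=(x_0,t_0)$, where $t_0>0$, and let $\Phi<W$ in a punctured neighborhood of $Q_0$. Then there are $\eps,\rho>0$ such that for all large $\lambda$
\[
\int_{\abs{t-t_0}<\rho}\int_{\abs{x/\lambda^2-x_0}<\rho}\abs v^2\,dxdy\,dt\le e^{-2(\Phi(Q_0)+\eps)\lambda^3}.
\]
\end{lemma}

\begin{proof}
Let $h=\lambda^{-3}$ and $v_\lambda(x,y,t)=v(\lambda^2x,\lambda^2y,t)$, and rescale the coefficients in the same way. Then
\[
(h\partial_t+h^3\partial_x\Delta)v_\lambda=\lambda^{-2}b\cdot h\nabla v_\lambda+\lambda^{-3}b_0v_\lambda+\lambda^{-2}h\partial_x(\sigma v_\lambda).
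\]
By~\eqref{mult}, $\lambda^{-2}\norm{\sigma w}_0\le o(h^{1/2})\norm w_1$ for every $w$. Take a cutoff $\chi(x,t)$ with small support, equal to $1$ near $Q_0$. Take a second cutoff $\tilde\chi$, equal to $1$ near the support of $\nabla_{x,t}\chi$ and supported in the punctured neighborhood. For $w=\chi e^{\Phi/h}v_\lambda$ the equation gives
\[
\norm{Pw}_{-1}\le o(h^{1/2})\norm w_1+C\norm{\tilde\chi e^{\Phi/h}v_\lambda}_1 ,
\]
since $[P,\chi]$ has order two.

At each point $(x_1,t_1)$ of the support of $\tilde\chi$ there is $\theta>0$ with $\Phi(x_1,t_1)<\theta x_1-c(t_1)\theta^3$. By Lemma~\ref{lem:upper}, $e^{\Phi/h}v_\lambda$ is exponentially small in $L^2_tH^1$ over a neighborhood of that point; the rescaling contributes only powers of $\lambda$. By compactness, $\norm{\tilde\chi e^{\Phi/h}v_\lambda}_1\le e^{-3\eps/h}$ for some $\eps>0$. Lemma~\ref{lem:Carleman} now gives $\norm w_1\le Ch^{-1/2}e^{-3\eps/h}$. It remains to restrict to a neighborhood of $Q_0$ on which $\chi=1$ and $\Phi>\Phi(Q_0)-\eps$.
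\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Since $c(t)-t$ is nonincreasing, $\gamma'(t_0)\le1$. Suppose that $\gamma\gamma''<\cH(\gamma')$ at $t_0$. Put $\gamma_0=\gamma(t_0)$, $Q_0=(3\gamma_0,t_0)$ and
\[
\Phi(x,t)=\frac{2x^{3/2}}{\sqrt{27\gamma(t)}}-\delta\abs{(x,t)-Q_0}^2 .
\]
The first term equals $\sup_{\theta>0}(\theta x-\gamma\theta^3)\le W$. So $\Phi<W$ in a punctured neighborhood of $Q_0$ if $\delta>0$. For $\delta=0$ we have, at $Q_0$,
\[
\Phi=2\gamma,\quad\Phi_x=1,\quad\Phi_t=-\gamma',\quad\Phi_{xx}=\frac1{6\gamma},\quad\Phi_{xt}=-\frac{\gamma'}{2\gamma},\quad\Phi_{tt}=\frac{3\gamma'^2}{2\gamma}-\gamma''.
\]
Thus $p=0$ means $3\xi^2+\abs\eta^2=1-\gamma'$. On this compact set $R=-2-\gamma'$ and
\[
\cB=\frac{4(1-\gamma')^2+36\xi^2}{6\gamma}-\gamma''\ge\frac{\cH(\gamma')}{\gamma}-\gamma''>0 .
\]
For $d=1$ we used that $3\xi^2=1-\gamma'$; this is the source of the difference between the two thresholds. Hence $\Phi$ is pseudoconvex at $Q_0$ for small $\delta>0$. We apply Lemma~\ref{lem:gain}, and we may take $\rho<\eps/2$. It gives
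\[
\int_{\abs{t-t_0}<\rho}\int_{\abs{x/\lambda^2-3\gamma_0}<\rho}e^{2\lambda x}\abs v^2\,dxdy\,dt\le e^{2(\gamma_0-\eps/2)\lambda^3}.
\]

In the region $\pm(x/\lambda^2-3\gamma_0)\ge\rho$ take $\theta=1\pm\vartheta$ with $\vartheta>0$ small. There $\lambda x\le\theta\lambda x+(1-\theta)(3\gamma_0\pm\rho)\lambda^3$, and
\[
\gamma_0\theta^3+(1-\theta)(3\gamma_0\pm\rho)=\gamma_0-\rho\vartheta+O(\vartheta^2)<\gamma_0 .
\]
We apply Lemma~\ref{lem:upper} in these two regions and add the three contributions. We obtain $0<4\rho'<\eps'<\gamma_0$ such that for large $\lambda$
\[
\int_{t_0-2\rho'}^{t_0-\rho'}\norm{e^{\lambda x}v(t)}^2dt\le e^{2(\gamma_0-\eps')\lambda^3}.
\]
Averaging~\eqref{energy} over $t_1$ in this interval gives $\kappa(t)\le\gamma_0-\eps'+2\rho'$ for $t_0-\rho'<t<t_0$. Hence $c(t_0)<\gamma_0$, a contradiction.

(ii) For $t$ near $t_0$ we have $W=\infty$ if $x>0$ and $W=0$ if $x\le0$. So $\Phi=x+x^2-(t-t_0)^2$ is smaller than $W$ in a punctured neighborhood of $(0,t_0)$. At that point $p=0$ implies $R=-2$, and then $\cB\ge-2+8>0$. Letting $\lambda\to\infty$ in Lemma~\ref{lem:gain}, we get $v=0$ for $\abs{t-t_0}<\rho$.
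\end{proof}

\subsection{Conclusion of the proof}
In both cases of the definition of $f$,
\begin{equation}\label{fg}
f'(\tau)=\tfrac32(1-1/\tau)\,g(\tau).
\end{equation}
So $f$ decreases on $(0,1]$ and increases on $[1,\infty)$, and it tends to infinity at both ends. In terms of $c_j=16/(27a_j^2)$, the threshold is
\[
T_d(a_0,a_1)=\cT(c_0,c_1):=\sup_{0<\tau_0\le1\le\tau_1}\frac32\min\Big\{\frac{c_0}{f(\tau_0)},\frac{c_1}{f(\tau_1)}\Big\}\int_{\tau_0}^{\tau_1}g .
\]
The function $\cT$ is nondecreasing in each variable and homogeneous of degree one.

\begin{lemma}\label{lem:T}
The number $\cT=\cT(c_0,c_1)$ is finite, and $\cT\to c_1$ as $c_0\to0$. Moreover, there are $K>0$ and $\tau_0<1<\tau_1$ such that the function $\gamma(t)$ defined by
\begin{equation}\label{profile}
\gamma=Kf(\tau),\qquad t=\tfrac32K\int_{\tau_0}^\tau g
\end{equation}
has the following properties. It satisfies $\gamma'=1-1/\tau$, $\gamma(0)=c_0$ and $\gamma(\cT)=c_1$, where $t=\cT$ corresponds to $\tau=\tau_1$. Its tangent lines at $0$ and $\cT$ vanish at the same time $t_*\in(0,\cT)$.
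\end{lemma}

\begin{proof}
For $0<K\le K_*:=\min\{c_0,c_1\}/f(1)$, let $\tau_0\le1\le\tau_1$ solve $Kf(\tau_j)=c_j$. Put $\Theta(K)=\frac32K\int_{\tau_0}^{\tau_1}g$, so that $\cT=\sup\Theta$.

By~\eqref{fg}, the part $\frac32K\int_1^{\tau_1}g$ is at least $c_1-Kf(1)$, and it tends to $c_1$ as $K\to0$. The part $\frac32K\int_{\tau_0}^1g$ is at most $\frac32c_0$. As $K\to0$ it is asymptotic to $3K\tau_0^{-1/2}$, which tends to zero but is much larger than $K$. This proves the first two claims. It also shows that $\Theta(K)>c_1=\Theta(0+)$ for small $K$.

For $K<K_*$, \eqref{fg} gives
\[
K\Theta'(K)=\Theta-\frac{c_1}{1-1/\tau_1}+\frac{c_0}{1-1/\tau_0},
\]
which tends to $-\infty$ as $K\to K_*$. So $\Theta$ has an interior maximum, and we use that value of $K$. The identity $\gamma'=1-1/\tau$ is~\eqref{fg}. Finally, $\Theta'(K)=0$ says that $\cT-\gamma(\cT)/\gamma'(\cT)=-\gamma(0)/\gamma'(0)=:t_*$.
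\end{proof}

We now assume $v\not\equiv0$ and prove $T\le\cT(c_0,c_1)$.

\smallskip
\emph{Step 1: convexity.} Suppose that $c$ exceeds its chord $l$ somewhere in an interval $[t_1,t_2]$. For small $\eps>0$, the upper semicontinuous function $c-l-\eps(t-t_1)(t_2-t)$ has a positive interior maximum. There $c>0$, and $c$ is touched from above by a function with second derivative $-2\eps$. This contradicts Theorem~\ref{thm:lower}(i), since $\cH\ge0$.

Hence $c$ is convex and continuous on $(0,\infty)$. By~\eqref{kappa} it follows that $c=\kappa$ there, and in particular $c(T)\le c_1$. A convex function has a second order Taylor expansion almost everywhere, so Theorem~\ref{thm:lower}(i) gives
\begin{equation}\label{ODI}
c'\le1,\qquad c\,c''\ge\cH(c')\qquad\text{a.e.\ on }\{c>0\}.
\end{equation}

\emph{Step 2: a monotone quantity.} Let $c'$ be the right derivative and let $\tau=1/(1-c')\in(0,\infty]$, a nondecreasing function of $t$. Where $\tau$ is finite, \eqref{ODI} reads $\frac32g(\tau)\tau'/f(\tau)\ge1/c$. By~\eqref{fg}, almost everywhere on $\{c>0\}$,
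\[
(\log f(\tau))'\le(\log c)'\quad\text{if }c'\le0,\qquad(\log f(\tau))'\ge(\log c)'\quad\text{if }0\le c'<1 .
\]
The function $\log f(\tau)$ is nonincreasing on the first range and nondecreasing on the second, so the singular part of its derivative has the favorable sign. With $f(\infty)=\infty$, we conclude that on $\{c>0\}$
\begin{equation}\label{mono}
f(\tau)/c\ \text{ is nonincreasing while }c'\le0\text{ and nondecreasing while }c'\ge0 .
\end{equation}

\emph{Step 3: positivity.} Since $f\ge f(1)>0$, \eqref{mono} prevents $c$ from decreasing from a positive value to zero. So if $c(t_1)=0$ for some $t_1>0$, then $c=0$ on $(0,t_1]$. By Theorem~\ref{thm:lower}(ii), $v$ vanishes on $(0,t_1)$, and by~\eqref{energy} it vanishes for all times. This is excluded, so $c>0$ on $(0,\infty)$.

\smallskip
\emph{Step 4: integration.} Fix $t_1\in(0,T)$. Let $t_m$ be the minimum point of $c$ on $[t_1,T]$, which is unique by~\eqref{ODI}, and put $K=c(t_m)/f(1)$. Define an increasing function $\beta(t)$ by $Kf(\beta)=c$, with $\beta<1$ for $t<t_m$ and $\beta>1$ for $t>t_m$.

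By~\eqref{mono}, $f(\tau)/c\ge1/K$, that is, $f(\tau)\ge f(\beta)$. So $\tau\le\beta<1$ for $t<t_m$, and $\tau\ge\beta>1$ for $t>t_m$. Differentiating $Kf(\beta)=c$ gives
\[
\tfrac32Kg(\beta)\beta'=\frac{1-1/\tau}{1-1/\beta}\ge1\qquad\text{a.e.}
\]
Since $c(t_1)\le c_0+t_1$ and $c(T)\le c_1$, it follows that
\[
T-t_1\le\tfrac32K\int_{\beta(t_1)}^{\beta(T)}g\le\cT\big(c(t_1),c(T)\big)\le(1+t_1/c_0)\,\cT(c_0,c_1).
\]
Letting $t_1\to0$ completes the proof of Theorem~\ref{thm:linear}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The difference $v$ solves~\eqref{lin} with $b=0$, $b_0=0$ and $\sigma=-\frac12(u_1+u_2)$. Since $H^{(d-1)/2}\subset L^{2d}$, we have $\sigma\in C([0,T];L^{2d})$. It only remains to check that $e^{\lambda_0x}v\in L^2(0,T;H^1)$ for some $\lambda_0>0$.

Suppose first that $s>\frac d2+1$, so that $\sigma$ and $\sigma_x$ are bounded. Let $\psi=x-\log(1+e^x/n)$ and $w=e^\psi v$. The weight $e^\psi$ is bounded and $0<\psi'<1$, while $\psi''$ and $\psi'''$ are bounded uniformly in $n$. Moreover
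\[
\langle e^\psi\partial_x(\sigma v),w\rangle=\int(\tfrac12\sigma_x-\psi'\sigma)w^2 .
\]
The energy identity~\eqref{identity} therefore gives $\frac12\frac d{dt}\norm w^2+\int\psi'\abs{\nabla w}^2\le C\norm w^2$, with $C$ independent of $n$. Gronwall's inequality and Fatou's lemma yield $e^xv\in L^2(0,T;H^1)$.

Now let $u_1,u_2$ be strong solutions. Convolve both data with the same mollifiers, supported in the unit ball, and let $u_1^n,u_2^n$ be the resulting smooth solutions. Their difference $v^n$ satisfies $\norm{e^{\lambda x}v^n(0)}\le e^\lambda\norm{e^{\lambda x}v(0)}$. By the first case, Lemma~\ref{lem:energy} applies to $v^n$ with $\lambda_0=1$. Its constants are uniform in $n$, because $u_j^n\to u_j$ in $C([0,T];L^2\cap L^{2d})$. So for a fixed large $\lambda$ the sequence $e^{\lambda x}v^n$ is bounded in $L^2(0,T;H^1)$, and its limit $e^{\lambda x}v$ belongs to that space.

In both cases Theorem~\ref{thm:linear} gives $v\equiv0$.\qed

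\begin{proof}[Proof of Corollary~\ref{cor}]
The argument above used only the decay of $v(0)$, so~\eqref{energy} holds and $\kappa(t)\le\kappa(0)+t$. We claim that $\kappa=16/(27\mathfrak a^2)$. The inequality $\le$ follows as in~\eqref{ends}. Conversely, let $\kappa(t)<c_1$. Optimizing in $\lambda$ gives $\norm{v(t)}_{L^2(n<x<n+1)}\le e^{-2n^{3/2}/\sqrt{27c_1}}$ for large $n$, so $\mathfrak a(t)\ge4/\sqrt{27c_1}$.

By~\eqref{energy}, $v$ does not vanish identically on any interval $[0,t]$. Theorem~\ref{thm:linear} then gives $t\le\cT(c_0,c_1)=c_1\cT(c_0/c_1,1)$ whenever $c_0>\kappa(0)$ and $c_1>\kappa(t)$. Recall that $\cT(\delta,1)\to1$ as $\delta\to0$. In case (i) we let $c_0\to0$ and get $\kappa(t)=t$. In case (ii) the choice $c_1=(1-\eps)t$ is impossible for large $t$, so $\kappa(t)/t\to1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:opt}}\label{sec:opt}

The scaling $v\mapsto\beta^2v(\beta x,\beta y,\beta^3t)$ with $\beta\ge1$ shortens the time interval and improves the decay. So we may assume $T=T_d(a_0,a_1)$. Let $\gamma$, $K$, $\tau_j$ and $t_*$ be as in Lemma~\ref{lem:T}.

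\subsection{The linear equation for $d\ge2$}
It suffices to construct a smooth real function $v$, with the required decay, such that
\begin{equation}\label{ineq}
\abs{Lv}\le C(\abs v+\abs{\nabla v}),\qquad \abs v+\abs{\nabla v}>0 .
\end{equation}
Indeed, \eqref{lin} then holds with $(b_0,b)=(v,\nabla v)\,Lv/(v^2+\abs{\nabla v}^2)$.

\smallskip
\emph{Step 1: the envelope.} Put $r=\sqrt\tau$ and $\ell=3\gamma r^2$, and let $r_j=\sqrt{\tau_j}$. By~\eqref{profile},
\[
r^3\gamma=Ke^{3r^2/2},\qquad \frac{dr}{dt}=\frac r\ell,\qquad\frac{d\ell}{dt}=3r^2-1 .
\]
Consider $J_0=r^3\big(\gamma-(t-t_*)\gamma'\big)=Ke^{3r^2/2}-(t-t_*)(r^3-r)$ as a function of $r$. Then
\[
J_0'=\frac{3K}re^{3r^2/2}-(t-t_*)(3r^2-1),\qquad J_0''=-6r(t-t_*),
\]
so $J_0''-3rJ_0'+9J_0=0$. By Lemma~\ref{lem:T}, $J_0$ vanishes at $r_0$ and $r_1$. It is positive in between, because $\gamma-(t-t_*)\gamma'$ has time derivative $(t_*-t)\gamma''$ and $\gamma''>0$.

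Hence $9$ is the principal Dirichlet eigenvalue of $-\partial_r^2+3r\partial_r$ on $[r_0,r_1]$. Fix $m=11/8$. Since $6m<9$, the maximum principle shows that the solution of
\[
J''-3rJ'+6mJ=-1,\qquad J(r_0)=J(r_1)=1,
\]
is positive. For large $x$, and $t$ in a neighborhood of $[0,T]$, define
\[
\omega=\frac{2x^{3/2}}{\sqrt{27\gamma}}+\Big(\frac x\ell\Big)^mJ(r),\qquad \mu=\omega_x^2+\frac{\omega_t}{\omega_x},\qquad\cD=-\mu_t-(3\omega_x^2-\mu)\mu_x .
\]
Since $\gamma(0)=c_0$ and $\gamma(T)=c_1$, there is $\delta>0$ with
\begin{equation}\label{omegaends}
\omega(x,0)\ge\tfrac{a_0}2x^{3/2}+\delta x^{11/8},\qquad\omega(x,T)\ge\tfrac{a_1}2x^{3/2}+\delta x^{11/8}.
\end{equation}

Let $\omega_0$ and $\omega_1$ be the two terms of $\omega$. For $\omega_0$ alone one finds $\mu=\mu_0:=x/\ell$ and $\partial_x\omega_0=r\mu_0^{1/2}$. One also finds $\cD=-Z\mu_0=0$, where $Z=\partial_t+(3r^2-1)\mu_0\partial_x$. The first variations of $\mu$ and $\cD$ in the direction $\omega_1$ are
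\begin{gather*}
\dot\mu=\frac{Z\omega_1}{\partial_x\omega_0}=\mu_0^{m-\frac12}\,\frac{J'}\ell,\\
\dot\cD=-Z\dot\mu-\frac{6\,\partial_x\omega_0\,\partial_x\omega_1-\dot\mu}\ell=-\frac r{\ell^2}\,\mu_0^{m-\frac12}\,(J''-3rJ'+6mJ).
\end{gather*}
Each power of the perturbation gains a factor $x^{m-3/2}=x^{-1/8}$. Therefore
\begin{equation}\label{D}
\omega_x=r\mu_0^{1/2}+O(x^{3/8}),\qquad\mu=\mu_0+O(x^{7/8}),\qquad\cD=r\ell^{-2}\mu_0^{7/8}+O(x^{3/4}).
\end{equation}
These expansions may be differentiated any number of times, and each $x$-derivative gains a factor $x^{-1}$. In particular $\mu_x\sim1$ and $\cD\sim x^{7/8}$.

\smallskip
\emph{Step 2: the modes.} For each large integer $k$ define $x_k(t)$ by $\mu(x_k(t),t)=k^2$. Then $x_k\sim k^2$ and $x_{k+1}-x_k\sim k$. For a function $\varphi(x,t)$,
\begin{equation}\label{WKB}
e^\varphi(\partial_t+\partial_x^3-k^2\partial_x)e^{-\varphi}=-(\varphi_t+\varphi_x^3-k^2\varphi_x)+3\varphi_x\varphi_{xx}-\varphi_{xxx}.
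\end{equation}
Write $x=x_k(t)+k^{3/2}z$ and $\varphi^0=\omega+k^{9/4}\Psi(z,t)$. Since $\omega_t+\omega_x^3=\mu\omega_x$, the eikonal equation $\varphi^0_t+(\varphi^0_x)^3=k^2\varphi^0_x$ becomes
\begin{equation}\label{HJ}
k^{-1/4}(\Psi_t+\Psi_z^3)-B\Psi_z+3k^{-1}\omega_x\Psi_z^2+Mz=0,
\end{equation}
where
\[
B=k^{-7/4}(x_k'+k^2-3\omega_x^2),\qquad Mz=k^{-5/2}\omega_x(\mu-k^2).
\]
At $z=0$ we have $B=k^{-7/4}\cD/\mu_x$, and $B_z=O(k^{-1/4})$. By~\eqref{D}, for $\abs z\le1$ the functions $B$, $M$ and $k^{-1}\omega_x$ are bounded with all their $(z,t)$-derivatives, and $B,M\gtrsim1$, uniformly in $k$.

So the Cauchy problem for~\eqref{HJ} with $\Psi=\Psi_z=0$ at $z=0$ is uniformly noncharacteristic. The method of characteristics gives a solution for $\abs z\le z_0$ and $t$ in a neighborhood of $[0,T]$. Both $z_0$ and the bounds on all derivatives of $\Psi$ are independent of $k$. Differentiating~\eqref{HJ} in $z$ gives $\Psi_{zz}(0,t)=M/B\sim1$.

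Next solve the transport equation $\Psi^1_t+(3(\varphi^0_x)^2-k^2)\Psi^1_x=3\varphi^0_x\varphi^0_{xx}$, with $\Psi^1=0$ at $x=x_k(t)$. In the variables $(z,t)$ it reads
\[
k^{-1/4}\Psi^1_t+\big(-B+6k^{-1}\omega_x\Psi_z+3k^{-1/4}\Psi_z^2\big)\Psi^1_z=3k^{-1/4}\varphi^0_x\varphi^0_{xx}.
\]
The right-hand side is bounded with all its derivatives. After decreasing $z_0$, so is $\Psi^1$.

Put $\varphi_k=\varphi^0+\Psi^1$. We have $\varphi^0_x=O(k)$, $\varphi^0_{xx}=O(k^{-3/4})$, $\varphi^0_{xxx}=O(k^{-9/4})$ and $\partial_x^j\Psi^1=O(k^{-3j/2})$. So~\eqref{WKB} gives
\begin{equation}\label{quasi}
(\partial_t+\partial_x^3-k^2\partial_x)e^{-\varphi_k}=O(k^{-2})\,e^{-\varphi_k}.
\end{equation}
On $[x_{k-1},x_{k+1}]$ we have $z=O(k^{-1/2})$. There the function $\psi_k=\varphi_k-\omega$ satisfies
\begin{equation}\label{psi}
\psi_k(x_k)=0,\qquad\partial_x\psi_k(x_k)=O(k^{-3/2}),\qquad\partial_x^2\psi_k\sim k^{-3/4}.
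\end{equation}
Consider the strip $\Sigma_k=\{k\le\sqrt\mu\le k+1\}$. By~\eqref{psi},
\begin{equation}\label{slopes}
\partial_x\varphi_k-\partial_x\varphi_{k+1}\gtrsim k^{1/4}\qquad\text{on }\Sigma_k .
\end{equation}
Also by~\eqref{psi}, there is $\delta_0>0$ such that on $\Sigma_k$
\begin{equation}\label{dominate}
\varphi_{k+1}-\varphi_k\gtrsim k^{5/4}\ \text{ if }\sqrt\mu\le k+\delta_0,\qquad\varphi_k-\varphi_{k+1}\gtrsim k^{5/4}\ \text{ if }\sqrt\mu\ge k+1-\delta_0 .
\end{equation}

\emph{Step 3: gluing.} Take $\chi\in C_0^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1+\delta_0,1-\delta_0]$. Let $\varrho(y)=(1+\abs y^2)^{-d}$. For a large $k_0$ and $x\ge x_{k_0}(t)$ define
\[
v=\sum_{k\ge k_0}A_k\cos(ky_1),\qquad A_k=\chi(\sqrt\mu-k)\,\varrho(k^{-4}y)\,e^{-\varphi_k}.
\]
On $\Sigma_k$ only the terms $k$ and $k+1$ are present, and their factors $\varrho$ are comparable. Let $N=\max\{A_k,A_{k+1}\}>0$. We claim that
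\begin{equation}\label{two}
\abs{Lv}\lesssim k^{-2}N,\qquad\abs v+\abs{\nabla v}\gtrsim k^{-2}N\qquad\text{on }\Sigma_k .
\end{equation}
The main terms of $Lv$ are controlled by~\eqref{quasi}. Each derivative of $\varrho$ gains $k^{-4}$, so terms containing one are $O(k^{-2}N)$. Terms containing derivatives of $\chi$ are exponentially small compared with $N$, by~\eqref{dominate}. This proves the first bound.

For the second, suppose first that $\min\{A_k,A_{k+1}\}\le N/10$. Since $\abs\cos+\abs\sin\ge1$,
\[
k\abs v+\abs{\partial_{y_1}v}\ge kN-\tfrac{2k+1}{10}N-O(k^{-4})N\ge\tfrac12kN .
\]
Otherwise, \eqref{dominate} shows that both cutoffs equal $1$ near the point considered. Then
\begin{align*}
v_x+(\partial_x\varphi_k)v&=(\partial_x\varphi_k-\partial_x\varphi_{k+1})A_{k+1}\cos((k+1)y_1),\\
v_x+(\partial_x\varphi_{k+1})v&=(\partial_x\varphi_{k+1}-\partial_x\varphi_k)A_k\cos(ky_1).
\end{align*}
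Let $\iota=\abs{\cos(ky_1)}+\abs{\cos((k+1)y_1)}$. The subtraction formula gives $\abs{\sin y_1}\le\iota$. Hence $\abs{\sin(ky_1)}\le k\iota$, and so $\iota\ge1/(k+1)$. With~\eqref{slopes} we obtain $k(\abs v+\abs{v_x})\gtrsim k^{-3/4}N$. This proves~\eqref{two}, and therefore~\eqref{ineq} for $x\ge x_{k_0}(t)$.

For $x\le-x_{k_0}(T-t)$ put $v(x,y,t)=v(-x,y,T-t)$. This reflection changes $L$ into $-L$, so~\eqref{ineq} is preserved. Near the two boundary curves, $v$ has the form $A(x,t)\varrho(k_0^{-4}y)\cos(k_0y_1)$ with $A>0$. Extend $A$ to a smooth positive function on the compact set of $(x,t)$ between the curves, and define $v$ there by the same formula. In this region $\abs{Lv}\lesssim\varrho(k_0^{-4}y)\lesssim\abs v+\abs{\partial_{y_1}v}$. So~\eqref{ineq} holds everywhere.

Finally, \eqref{psi} gives $\varphi_k\ge\omega-C$. For large positive $x$, the $L^2_y$ norm of each derivative of $v$ is therefore at most $x^Ce^{-\omega(x,t)}$, and the reflected bound holds on the left. Together with~\eqref{omegaends}, this gives all the integrability properties claimed in part (i).\qed

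\subsection{The KdV equation}
We use the following classical facts from inverse scattering~\cite{DT,Ma,Ta}. Let $R$ be a Schwartz function with $R(-k)=\overline{R(k)}$, $R(0)=-1$ and $\abs{R(k)}\le e^{-k^2}$. Then $R$ is the right reflection coefficient of a nonzero real Schwartz potential without bound states. The Schwartz solution of $q_t-6qq_x+q_{xxx}=0$ with this datum is $q(x,t)=-2\partial_x\Gamma(x,0,t)$, where
\begin{gather*}
\Gamma(x,y,t)+F(2x+y,t)+\int_0^\infty\Gamma(x,y',t)F(2x+y+y',t)\,dy'=0\qquad(y\ge0),\\
F(x,t)=\frac1{2\pi}\int_\R R(k)e^{8ik^3t+ikx}\,dk .
\end{gather*}
The function $v=-6q$ solves~\eqref{ZK}. For large $x$ the integral operator above has norm at most $\frac12$ on $L^\infty(0,\infty)$. Applying this to the equation and to its $x$-derivative, we get
\begin{equation}\label{March}
\abs{v(x,t)}\le C\sup_{x'\ge2x}\big(\abs{F(x',t)}+\abs{F_x(x',t)}\big).
\end{equation}
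It remains to choose $R$.

\smallskip
\emph{Step 1: the profile.} Put $\xi=(3\tau)^{-1/2}$ and $\alpha=6\sqrt3K$. Then~\eqref{profile} becomes
\[
\gamma=\alpha\frac{(1+\xi^2)^2}{2\xi},\qquad t-\bar t=\alpha\frac{1-\xi^2}{2\xi}
\]
for a constant $\bar t$. It follows that the cubic
\[
Q_t(\zeta)=\alpha(3\zeta-\zeta^3)+(t-\bar t)(1-3\zeta^2),\qquad\zeta\ge0,
\]
attains its maximum only at $\zeta=\xi(t)$, and that this maximum is $\gamma(t)$. Write $\xi_j=(3\tau_j)^{-1/2}=\tan\phi_j$ with $0<\phi_1<\phi_0<\pi/2$. The tangent lines of Lemma~\ref{lem:T} are $t\mapsto Q_t(\xi_j)$. Hence $\alpha\sin3\phi_j+(t_*-\bar t)\cos3\phi_j=0$ for $j=0,1$, which gives
\begin{equation}\label{angle}
\phi_0-\phi_1=\pi/3 .
\end{equation}

\emph{Step 2: an entire function.} The canonical product
\[
G_0(z)=\prod_{n\ge1}\big(1-z^2n^{-2/3}\big)e^{z^2n^{-2/3}}
\]
has order $3$ and finite type. For $\Im z>0$, an integration by parts gives
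\[
\log G_0(z)=-\int_0^\infty\frac{2z^4\lfloor s^3\rfloor}{s^3(s^2-z^2)}\,ds .
\]
Replacing $\lfloor s^3\rfloor$ by $s^3$ turns the right-hand side into $-i\pi z^3$. In closed subsectors of the upper half-plane the error is $O(\abs z^2)$, since $\abs{s^2-z^2}\gtrsim\abs z^2$ there. The indicator of an entire function of finite type is continuous and gives an upper bound which is uniform in the direction~\cite{Le}. So $\log\abs{G_0(z)}\le(\pi\sin(3\abs{\arg z})+o(1))\abs z^3$ in the whole plane.

For real $\beta_1,\beta_2,\beta_3$ and $\Re z>-1$ define
\[
G(z)=-G_0\Big((\alpha/\pi)^{1/3}\big(z+\beta_1(\sqrt{z+1}-1)\big)\Big)\exp\big(\beta_2((z+1)^{5/2}-1)+\beta_3z^2\big).
\]
Then $G(\bar z)=\overline{G(z)}$ and $G(0)=-1$. Uniformly for $\Re z\ge-\frac12$,
\begin{equation}\label{Gcrude}
\log\abs{G(z)}\le\big(\alpha\sin(3\abs{\arg z})+o(1)\big)\abs z^3 .
\end{equation}
In small sectors around the rays $\arg z=\phi_j$ we have the finer expansion
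\begin{equation}\label{Gfine}
\log\abs{G(z)}=\alpha\Im z^3+3\alpha\beta_1\Im z^{5/2}+\beta_2\Re z^{5/2}+O(\abs z^2).
\end{equation}
By~\eqref{angle} we can choose $\beta_1,\beta_2$ so that
\[
3\alpha\beta_1\sin(5\phi_j/2)+\beta_2\cos(5\phi_j/2)=-1\qquad(j=0,1).
\]
When $\beta_3=0$, the function $\abs{G(iy)}^2$ is smooth, even and bounded, and it equals $1$ at $y=0$. It is thus at most $e^{Cy^2}$. Taking $\beta_3$ large, we get $\abs{G(iy)}\le e^{-y^2}$. By~\eqref{Gcrude} and Cauchy's estimates, the function
\[
R(k)=G(-2ik)e^{-8ik^3\bar t}
\]
is Schwartz, and it has all the properties required above.

\smallskip
\emph{Step 3: decay.} By~\eqref{Gcrude} we may shift the contour and write, for any $\lambda>0$,
\[
F(2x,t)=\frac1{4\pi i}\int_{\Re z=\lambda}G(z)e^{(t-\bar t)z^3-zx}\,dz .
\]
Let $t_0=0$, $t_1=T$ and $z=\lambda(1+i\zeta)$, with $\lambda$ large. If $\abs\zeta$ is close to $\xi_j$, then~\eqref{Gfine} gives
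\[
\log\abs{G(z)e^{(t_j-\bar t)z^3}}\le\lambda^3Q_{t_j}(\abs\zeta)-\tfrac12\lambda^{5/2}\le c_j\lambda^3-\tfrac12\lambda^{5/2}.
\]
For the remaining $\zeta$, \eqref{Gcrude} and Step 1 bound the same quantity by $c_j\lambda^3-\delta\abs z^3$. Integrating and choosing $\lambda=\sqrt{x/(3c_j)}$, we obtain for large $x$
\[
\abs{F(2x,t_j)}+\abs{F_x(2x,t_j)}\le\exp\big(-\tfrac{a_j}2x^{3/2}-\delta'x^{5/4}\big).
\]
By~\eqref{March}, $v$ satisfies~\eqref{decay}. This proves part (ii).\qed

\begin{remark}\label{rk:closed}
In the notation above, $\gamma=\alpha/(2\sin\phi\cos^3\phi)$ when $\xi=\tan\phi$. If $a_0=a_1$, then $\gamma(0)=\gamma(T)$ and~\eqref{angle} give $\cos(\phi_0+\phi_1)=(\sqrt3-1)/2$. Equivalently, $\xi_0\xi_1=2/\sqrt3-1$ and $\xi_0-\xi_1=2$. The tangent condition of Lemma~\ref{lem:T} then yields
\[
\frac{\cT(c_0,c_0)}{c_0}=\frac1{1-3\xi_1^2}+\frac1{3\xi_0^2-1}=\frac14\sqrt{9+6\sqrt3},
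\]
which is the first value in~\eqref{astar}.
\end{remark}

\appendix
\section{Persistence properties}

We prove Lemma~\ref{lem:energy} by Kato's method~\cite{Ka}. Let $\psi(x)$ be smooth, with bounded derivatives of orders one to three. The conjugated operator $e^\psi\partial_x\Delta e^{-\psi}$ has symmetric part
\[
-3\partial_x\psi'\partial_x-\psi'\Delta_y-\psi'^3-\psi'''.
\]
Suppose that $w=e^\psi v\in L^2(0,T;H^1)$, $w(0)\in L^2$ and $e^\psi Lv\in L^2(0,T;H^{-1})$. Then $w\in C([0,T];L^2)$ and
\begin{equation}\label{identity}
\frac12\frac d{dt}\norm w^2+\int\psi'\big(3\abs{w_x}^2+\abs{\nabla_yw}^2\big)=\int(\psi'^3+\psi''')\abs w^2+\Re\langle e^\psi Lv,w\rangle .
\end{equation}
This is justified by mollifying in space. Indeed, the third order part is skew-symmetric and commutes with the mollifiers, and the remaining terms are bounded from $H^1$ to $H^{-1}$. For a solution of~\eqref{lin},
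\begin{equation}\label{rhs}
e^\psi Lv=b\cdot(\nabla w-w\nabla\psi)+b_0w+(\partial_x-\psi')(\sigma w).
\end{equation}

Fix $\lambda>\lambda_0$. Choose $\psi=\psi_n$ equal to $\lambda x$ for $x\le n$, with $\psi_n'$ decreasing from $\lambda$ to $\lambda_0$ on $[n,n+1]$ by a fixed profile and equal to $\lambda_0$ afterwards. Then $e^{\psi_n}\le C_ne^{\lambda_0x}$, so~\eqref{identity} applies. By~\eqref{rhs}, \eqref{GN} and Young's inequality,
\[
\frac d{dt}\norm w^2+\lambda_0\norm{\nabla w}^2\le C_\lambda\norm w^2,
\]
with $C_\lambda$ independent of $n$. Since $\psi_n\le\lambda x$, Gronwall's inequality and Fatou's lemma give $e^{\lambda x}v\in L^2(0,T;H^1)$.

We may now take $\psi=\lambda x$ in~\eqref{identity}. For $\lambda\ge1$, \eqref{rhs} and~\eqref{GN} give
\[
\abs{\langle e^{\lambda x}Lv,w\rangle}\le C\lambda^{3/2}\big(\norm w^2+\lambda^{-2}\norm{\nabla w}^2\big).
\]
Hence, for large $\lambda$,
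\[
\frac d{dt}\norm w^2+\norm{\nabla w}^2\le(2\lambda^3+C\lambda^{3/2})\norm w^2 ,
\]
and~\eqref{energy} follows by integration.\qed

\end{document}
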